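\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Embeddings of simple algebras and inclusions of $T$-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finite dimensional algebras over an algebraically closed field, with $A$ simple. The embedding problem asks whether $A$ must embed in $B$ if it satisfies the polynomial identities of $B$. We show that in characteristic zero the answer is positive for Lie, Jordan, alternative and Malcev algebras, for associative and Lie algebras graded by an arbitrary group or acted on by a semisimple Hopf algebra, and for associative algebras with involution. More generally, in any finite signature and any characteristic, $A$ satisfies the identities of $B$ if and only if it can be obtained from $B$ by passing to subalgebras, quotients and degenerations. Finally, in characteristic zero we extend this criterion to Grassmann envelopes. In particular, a finite dimensional simple superalgebra of any finite signature is determined by the ordinary identities of its Grassmann envelope, which answers a question of Shestakov.
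\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field and let $\Omega$ be a finite set of multilinear operations of positive arity. An \emph{algebra} is a vector space over $F$ equipped with these operations, and $\Id(B)$ denotes the $T$-ideal of identities of the algebra $B$. Unary operations are allowed. Thus a grading with finite support, an involution, or the action of a finite dimensional Hopf algebra may be included in the signature, and ideals, subalgebras and identities then refer to the entire structure. An algebra is \emph{simple} if it has no nonzero proper ideal and some operation of arity at least two is nonzero on it. It is \emph{semisimple} if it is a finite direct product of finite dimensional simple algebras. Homomorphisms are not required to preserve units.

Two finite dimensional simple algebras with the same identities are isomorphic (see \cite{Ra,KZ,SZ,AH,BY1}). The one-sided version of this statement is known as the \emph{embedding problem}: if $A$ is simple and $\Id(B)\subseteq \Id(A)$, does $A$ embed in $B$? For matrix algebras this follows from the Amitsur--Levitzki theorem, and Berele \cite{Be} treated the analogous question for verbally prime associative algebras. In characteristic zero, David \cite{Da} gave a positive answer for associative algebras graded by an abelian group. He also did so for an arbitrary group when $B$ is a matrix algebra with an elementary grading. Graded embeddings are studied further in \cite{dF}, and the problem for algebras with involution in \cite{GP}. As far as we know, it has remained open for gradings by nonabelian groups and for Lie algebras.

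Our first result solves the problem for all of the classical types of algebras.

\begin{theorem}\label{embedding}
Suppose $\operatorname{char}F=0$, and let $\cW$ be one of the following classes.
\begin{enumerate}
\item Associative, Lie, Jordan, alternative or Malcev algebras.
\item Associative or Lie algebras graded by an arbitrary group $G$.
\item Associative or Lie $H$-module algebras, where $H$ is a finite dimensional semisimple Hopf algebra.
\item Associative algebras with involution.
\end{enumerate}
Let $A,B\in\cW$ be finite dimensional, with $A$ simple. Then $\Id(B)\subseteq\Id(A)$ if and only if $A$ is isomorphic to a subalgebra of $B$.
\end{theorem}

For general algebras the answer is negative, even when $B$ is simple (Example \ref{degeneration}). One can nevertheless say exactly which simple algebras satisfy the identities of $B$. Let $\cA_d$ be the affine space of all algebra structures on $F^d$.

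\begin{definition}
A class $\cX$ of finite dimensional algebras is \emph{closed} if it is closed under isomorphisms, subalgebras and quotients, and $\cX\cap\cA_d$ is Zariski closed for every $d$. We denote by $\langle B\rangle$ the smallest closed class containing $B$.
\end{definition}

\begin{theorem}\label{criterion}
Let $F$ have any characteristic. Let $A$ and $B$ be finite dimensional algebras, with $A$ simple. Then $\Id(B)\subseteq\Id(A)$ if and only if $A\in\langle B\rangle$.
\end{theorem}

This may be viewed as an analogue of J\'onsson's lemma \cite{Jo}, with Zariski closure in the role of ultraproducts. For finite algebras, compare \cite[Section 3.4]{BO}.

We consider next the Grassmann envelope $E(B)$ of a superalgebra $B$. Here we are given only the ordinary identities of $E(B)$, whose variables carry no parity.

\begin{theorem}\label{super criterion}
Suppose $\operatorname{char}F=0$. Let $A$ and $B$ be finite dimensional superalgebras, with $A$ simple as a superalgebra. Then $\Id(E(B))\subseteq\Id(E(A))$ if and only if $A\in\langle B\rangle$ as superalgebras.
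\end{theorem}

Shestakov asked whether a finite dimensional simple superalgebra is determined by the identities of its Grassmann envelope (see \cite{BY2}). This was known for associative superalgebras \cite{AK,BY2}, and we obtain it in any finite signature.

\begin{corollary}\label{Shestakov}
Suppose $\operatorname{char}F=0$. If $A$ and $B$ are finite dimensional simple superalgebras and $\Id(E(A))=\Id(E(B))$, then $A\cong B$ as superalgebras.
\end{corollary}

Our last result concerns associative algebras graded by $G_2=\mathbb Z_2\times G$. Write such an algebra, of finite dimension, as $A=A_{ss}\oplus J$, where $J$ is the radical and $A_{ss}=S_1\times\cdots\times S_q$ is a product of $G_2$-simple algebras. Following \cite{AK}, we call $A$ \emph{full} if $S_1JS_2\cdots JS_q\neq0$ for some ordering of the factors.

\begin{theorem}\label{graded full}
Suppose $\operatorname{char}F=0$ and let $G$ be any group. Let $A$ and $B$ be finite dimensional $G_2$-graded associative algebras, with $A$ full. If $\Id_G(E(B))\subseteq\Id_G(E(A))$, then $A_{ss}$ embeds in $B_{ss}$ as a $G_2$-graded algebra. If $A$ is $G_2$-simple, the converse holds as well.
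\end{theorem}

For finite $G$ and full $B$, Aljadeff and Karasik \cite{AK} derive from the same hypothesis that $B_{ss}$ \emph{covers} $A_{ss}$, which is a condition on dimensions. They also show that equality of the $T$-ideals forces $A_{ss}\cong B_{ss}$. In the ungraded setting, inclusions between products of verbally prime $T$-ideals are studied in \cite{ZZ}.

Our separating polynomials are built by the method of \cite{AK}, which has two steps. First, a test expression is inserted in a weakly full polynomial, at each of the simple components. Second, for Grassmann envelopes, the test is repeated so many times that some copy must be evaluated with the correct parities. The tests of \cite{AK} detect dimensions and, when the dimensions agree, the isomorphism type. The new ingredient here is a test that detects membership in $\langle B\rangle$ (Lemma \ref{main lemma}). We obtain it by extending a representation to a valuation ring. The extension argument is Chevalley's, and valuations were used in a similar way for prime PI rings by Bergman and Small \cite{BS}.

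Theorem \ref{criterion} is proved in Section \ref{section criterion} and Theorem \ref{embedding} in Section \ref{section embeddings}. Grassmann envelopes are treated in Section \ref{section envelopes}, and Theorem \ref{graded full} is proved in Section \ref{section graded}.

\begin{remark}
Theorem \ref{embedding} fails in characteristic $p\geq3$. The simple Lie algebra $\mathfrak{psl}_p$ is a quotient of $\mathfrak{sl}_p$. It does not embed there, since its image would be a complement to the center, whereas $\mathfrak{sl}_p$ is perfect. For the same reason the Lie superalgebra $\mathfrak{psl}(n|n)$, $n\geq2$, does not embed in $\mathfrak{sl}(n|n)$ in characteristic zero. So $\langle B\rangle$ cannot be replaced by the class of subalgebras of $B$ in Theorem \ref{super criterion}, even for Lie superalgebras.
\end{remark}

\section{Preliminaries and the proof of the finite dimensional case}\label{section criterion}

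In this section $F$ has arbitrary characteristic and $B$ is a finite dimensional algebra.

The class $\langle B\rangle$ is built by descending induction on the dimension. In dimension $\dim B$ it is the closure of the orbit of $B$. In a smaller dimension $d$ it is the closure of the set of $d$-dimensional subalgebras and quotients of the algebras already constructed.

An identity amounts to a system of polynomial equations on the structure constants. Hence the finite dimensional algebras satisfying $\Id(B)$ form a closed class, and
\begin{equation}\label{easy}
C\in\langle B\rangle\ \Longrightarrow\ \Id(B)\subseteq\Id(C).
\end{equation}

\begin{example}\label{degeneration}
Let $\operatorname{char}F=0$. Let $B_t$ have basis $e,h,f$ and the multiplication table of $\mathfrak{sl}_2$, except that $e\cdot e=th$. Replacing $e,f$ by $\tau e,\tau^{-1}f$ shows that $B_t\cong B_1$ for $t\neq0$. Thus $\mathfrak{sl}_2=B_0\in\langle B_1\rangle$. A nonzero ideal of $B_1$ is stable under left multiplication by $h$, so it contains one of $e,h,f$, and then all three. Therefore $B_1$ is simple. It is not anticommutative, so $\mathfrak{sl}_2$ is not a subalgebra of $B_1$, nor a quotient of a subalgebra.
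\end{example}

We need to apply closed classes over larger fields. Let $\cX$ be closed, let $K\supseteq F$ be a field, and let $C$ be a $K$-algebra of dimension $d$. We write $C\in\cX(K)$ if the structure constants of $C$ in some basis satisfy the equations of $\cX\cap\cA_d$. Let $R\subseteq K$ be any finitely generated $F$-algebra containing these constants. By the Nullstellensatz, the condition holds if and only if every homomorphism $R\to F$ specializes $C$ to a member of $\cX$.

Enlarging $R$, we see that the condition does not depend on the basis. Using a basis adapted to a subalgebra or to an ideal, we see that $\cX(K)$ is closed under subalgebras and quotients. Clearly the condition is unaffected by an extension of $K$.

\begin{proposition}\label{reduction}
Let $\cO\supseteq F$ be a valuation ring of finite rank, with maximal ideal $\fm$, fraction field $K$ and residue field $k$. Let $C\in\cX(K)$ and let $\Lambda$ be an $\cO$-subalgebra of $C$. Then $\Lambda/\fm\Lambda$ is finite dimensional over $k$ and belongs to $\cX(k)$.
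\end{proposition}

Note that $\Lambda$ is not assumed to be a finitely generated $\cO$-module.

\begin{proof}
Replacing $C$ by $K\Lambda$, we assume that $\Lambda$ spans $C$. In rank zero there is nothing to prove.

Suppose the rank is one. The valued field $K$ has a spherically complete extension $K'$ with value group $\mathbb R_{>0}$. Its valuation ring $\cO'$ is torsion free, hence flat, over $\cO$. So $\Lambda\otimes_\cO\cO'$ is an $\cO'$-subalgebra of $C\otimes_KK'$, and its reduction is obtained from $\Lambda/\fm\Lambda$ by extending the residue field. We may therefore assume $K=K'$. For $v\in C$ put
$$\|v\|=\inf\{|\lambda|:\lambda\in K^{*},\ v\in\lambda\Lambda\}.$$
This is an ultrametric seminorm, and $\|\omega(v_1,\ldots,v_n)\|\leq\|v_1\|\cdots\|v_n\|$ for every $\omega\in\Omega$. Its kernel $I$ is thus an ideal, and $C/I\in\cX(K)$ is a normed algebra.

A finite dimensional normed space over a spherically complete field has an orthogonal basis \cite[2.4.4]{BGR}. Since $|K^*|=\mathbb R_{>0}$, we may take the basis of $C/I$ to be orthonormal. The unit ball $L$ of $C/I$ is then an $\cO$-algebra which is free on this basis. Reducing its structure constants gives $L/\fm L\in\cX(k)$. The kernel of the natural homomorphism $\Lambda\to L/\fm L$ is $\{v\in\Lambda:\|v\|<1\}=\fm\Lambda$. So $\Lambda/\fm\Lambda$ is a subalgebra of $L/\fm L$ and belongs to $\cX(k)$.

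In higher rank, let $\fp$ be the prime of height one, and let $\bar K$ be the fraction field of $\cO/\fp$. By the rank one case, $\Lambda_\fp/\fp\Lambda_\fp\in\cX(\bar K)$. In a valuation ring $\fp\cO_\fp=\fp$, so $\fp\Lambda_\fp=\fp\Lambda$. Hence $\Lambda/\fp\Lambda$ is an $\cO/\fp$-subalgebra of $\Lambda_\fp/\fp\Lambda_\fp$. Its reduction is $\Lambda/\fm\Lambda$, and we conclude by induction on the rank.
\end{proof}

The next lemma is Chevalley's extension theorem, for central extensions of a noncommutative ring. We include the proof.

\begin{lemma}\label{Chevalley}
Let $K\supseteq F$ be a field, $D$ a unital associative $K$-algebra, and $V\subseteq D$ an $F$-subalgebra containing $1$. Let $\pi:V\to M_n(F)$ be a surjective homomorphism. Then there are a valuation ring $\cO\supseteq F$ of $K$, with residue field $k$, and a ring homomorphism $\psi:\cO V\to M_n(k)$ such that
$$\psi(\lambda v)=\bar\lambda\,\pi(v)\qquad(\lambda\in\cO,\ v\in V).$$
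\end{lemma}

\begin{proof}
Let $P=\ker\pi$. Consider pairs $(\cO,\fm)$, where $F\subseteq\cO\subseteq K$ is a subring and $\fm$ is an ideal of $\cO$. Call such a pair \emph{admissible} if the ideal $I=\cO P+\fm V$ of $\cO V$ does not contain $1$. The pair $(F,0)$ is admissible, so by Zorn's lemma there is a maximal admissible pair $(\cO,\fm)$.

Let $M\supseteq I$ be a maximal ideal of $\cO V$. As $\cO$ is central, $\fp=M\cap\cO$ is a prime ideal containing $\fm$. The pair $(\cO_\fp,\fp\cO_\fp)$ is admissible, for otherwise clearing denominators would put an element of $\cO\setminus\fp$ in $M$. By maximality, $\cO$ is local and $\fm$ is its maximal ideal.

Suppose that for some $x\in K^*$ neither $x$ nor $x^{-1}$ lies in $\cO$. By maximality there are relations
$$1=\sum_{i=0}^{r}p_ix^i,\qquad 1=\sum_{j=0}^{l}p'_jx^{-j},\qquad p_i,p'_j\in I.$$
Choose them with $r+l$ minimal. Then $r,l\geq1$, and by symmetry we may assume $r\geq l$. The second relation gives $(1-p_0')x^r=\sum_{j=1}^lp'_jx^{r-j}$. Multiplying the first relation on the right by $1-p_0'$, we obtain
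$$1=p_0'+\sum_{i=0}^{r-1}p_i(1-p_0')x^i+\sum_{j=1}^{l}p_rp'_jx^{r-j}.$$
This relation has coefficients in $I$ and degree less than $r$, a contradiction. Hence $\cO$ is a valuation ring of $K$.

Finally, $\cO V/I$ is a nonzero homomorphic image of the simple ring $(V/P)\otimes_Fk=M_n(k)$. It is therefore isomorphic to $M_n(k)$, and this defines $\psi$.
\end{proof}

Let $S=S_1\times\cdots\times S_q$ be a semisimple algebra with simple factors $S_j$, and fix a basis $a=(a_1,\ldots,a_m)$ of $S$. Let $\cF$ be the free algebra on $X=\{x_1,\ldots,x_m\}$. Let $U$ be the space of polynomials in $X$ and one more variable $u$ which are linear in $u$. Under composition, $U$ is an associative algebra with unit $u$. The substitution $X\mapsto a$ makes $U$ act on $S$. This action preserves each $S_j$, and so gives representations $\pi_j:U\to\End_F(S_j)$.

\begin{lemma}\label{operators}
The following hold.
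\begin{enumerate}
\item Each $\pi_j$ is surjective.
\item Let $s\in S$ have $j$th component $s_j\neq0$. Then there is a polynomial $w(y,u;X)$, linear in $y$ and in $u$, with $w(s,s_j;a)=s_j$.
\end{enumerate}
In particular, every ideal of $S$ is a product of some of the $S_j$.
\end{lemma}

\begin{proof}
A $U$-submodule of $S_j$ is an ideal. So $S_j$ is irreducible, and (1) is Burnside's theorem.

For (2), choose an operation $\omega$ of arity $n\geq2$ and elements $c_i\in S_j$ with $c=\omega(c_1,\ldots,c_n)\neq0$. By (1) there are $v_1,v_2,v_3\in U$ with
$$\pi_j(v_1)s_j=c_1,\qquad\pi_j(v_2)s_j=c_2,\qquad\pi_j(v_3)c=s_j.$$
Let $\ell_i$ be linear forms in $X$ with $\ell_i(a)=c_i$, and put
$$w=v_3\big(\omega(v_1(y),v_2(u),\ell_3,\ldots,\ell_n)\big).$$
Then $w(s_j,s_j;a)=s_j$. For $i\neq j$ the component of $s$ in $S_i$ contributes an element of $S_i\cap S_j=0$. This proves (2), and the last assertion follows from it.
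\end{proof}

For $\Phi=\sum_\alpha p_{\alpha1}\otimes\cdots\otimes p_{\alpha q}\in\cF^{\otimes q}$ and an $m$-tuple $c$ of elements of an algebra $C$, we write
$$\Phi(c)=\sum_\alpha p_{\alpha1}(c)\otimes\cdots\otimes p_{\alpha q}(c)\in C^{\otimes q}.$$

\begin{lemma}[Main Lemma]\label{main lemma}
Suppose $S\notin\langle B\rangle$, and let $s_j\in S_j$ for $j=1,\ldots,q$. Then there is $\Phi\in\cF^{\otimes q}$ such that
$$\Phi(a)=s_1\otimes\cdots\otimes s_q,\qquad\Phi(b)=0\ \text{ for all }b\in B^m.$$
\end{lemma}

\begin{proof}
Let $K$ be the field of rational functions on $B^m$, put $B_K=B\otimes_FK$, and let $\xi\in(B_K)^m$ be the generic point. The substitution $X\mapsto\xi$ gives a representation $\rho:U\to\End_K(B_K)$. Consider
$$\rho^{\otimes q}:U^{\otimes q}\to\End_K(B_K\otimes_K\cdots\otimes_KB_K)$$
and
$$\pi=\pi_1\otimes\cdots\otimes\pi_q:U^{\otimes q}\to\End_F(S_1\otimes\cdots\otimes S_q).$$
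By Lemma \ref{operators}, $\pi$ is surjective.

Suppose first that $\pi(\ker\rho^{\otimes q})\neq0$. This is an ideal of a matrix algebra, so there is $\Psi\in\ker\rho^{\otimes q}$ with $\pi(\Psi)=1$. In the $j$th tensor factor of $\Psi$, replace $u$ by a linear form in $X$ whose value at $a$ is $s_j$. The resulting $\Phi$ takes the value $s_1\otimes\cdots\otimes s_q$ at $a$. It vanishes at $\xi$, and hence on $B^m$, as required.

It remains to exclude the case $\ker\rho^{\otimes q}\subseteq\ker\pi$. In that case $\pi$ factors through $V=\rho^{\otimes q}(U^{\otimes q})$, and Lemma \ref{Chevalley} provides $\cO$, $\fm$, $k$ and $\psi$. Since $\cO$ contains $F$, its rank is at most the transcendence degree of $K$ over $F$, which is finite. Apply $\psi$ to operators which are the identity in all tensor factors but the $j$th. We find that for $\lambda_i\in\cO$ and $w_i\in U$,
\begin{equation}\label{specialize}
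\sum_i\lambda_i\rho(w_i)=0\ \Longrightarrow\ \sum_i\bar\lambda_i\pi_j(w_i)=0\qquad(j=1,\ldots,q).
\end{equation}

Let $\Lambda\subseteq B_K$ be the $\cO$-span of the elements $p(\xi)$, $p\in\cF$. It is an $\cO$-subalgebra. We claim that
$$\varphi:\Lambda\to S\otimes_Fk,\qquad\sum_i\lambda_ip_i(\xi)\mapsto\sum_i\bar\lambda_ip_i(a),$$
is well defined. Suppose $\sum\lambda_ip_i(\xi)=0$ and put $s=\sum\bar\lambda_ip_i(a)$. Let $w(y,u;X)$ be any polynomial linear in $y$ and in $u$, and put $w_i=w(p_i,u;X)\in U$. By linearity in $y$ we have $\sum\lambda_i\rho(w_i)=0$. Then \eqref{specialize} gives $w(s,S_j;a)=0$ for all $j$.

Write $s=\sum_\nu s^{(\nu)}\otimes\kappa_\nu$, with $s^{(\nu)}\in S$ and with $\kappa_\nu\in k$ linearly independent over $F$. We obtain $w(s^{(\nu)},S_j;a)=0$ for all $\nu$, $w$ and $j$. By Lemma \ref{operators}(2) every $s^{(\nu)}$ is zero. This proves the claim.

The map $\varphi$ is a surjective homomorphism which vanishes on $\fm\Lambda$. Put $\cX=\langle B\rangle$. Since $B_K\in\cX(K)$, Proposition \ref{reduction} gives $\Lambda/\fm\Lambda\in\cX(k)$. Hence its quotient $S\otimes_Fk$ lies in $\cX(k)$. This means that $S\in\langle B\rangle$, contrary to our assumption.
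\end{proof}

We now insert $\Phi$ in a weakly full polynomial, as in \cite[Section 2]{AK}.

\begin{definition}
A semisimple subalgebra $S=S_1\times\cdots\times S_q$ of an algebra $A$ is \emph{full in $A$} if there is a multilinear polynomial $f_0(y_1,\ldots,y_q;Z)$ such that $f_0(s_1,\ldots,s_q;c)\neq0$ for some $s_j\in S_j$ and some tuple $c$ of elements of $A$. We call such a polynomial $f_0$ \emph{weakly full}.
\end{definition}

A finite dimensional simple algebra is full in itself, with $f_0=y_1$.

\begin{theorem}\label{full}
Let $S$ be full in $A$. If $\Id(B)\subseteq\Id(A)$, then $S\in\langle B\rangle$.
\end{theorem}

\begin{proof}
Suppose $S\notin\langle B\rangle$. Take $f_0$, $s_j$, $c$ as in the definition and $\Phi$ as in the Main Lemma. Since $f_0$ is multilinear, the value of
$$f=\sum_\alpha f_0(p_{\alpha1},\ldots,p_{\alpha q};Z)$$
depends only on the values of $\Phi$ and of $Z$. Thus $f\in\Id(B)$, while $f(a;c)=f_0(s_1,\ldots,s_q;c)\neq0$. This is a contradiction.
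\end{proof}

Theorem \ref{criterion} follows by taking $S=A$ and using \eqref{easy}.

\section{Embeddings of semisimple algebras}\label{section embeddings}

In this section we deduce Theorem \ref{embedding} from Theorem \ref{criterion}.

\begin{definition}
A variety $\cW$ of algebras is \emph{splitting} if every surjective homomorphism $C\to S$, where $C\in\cW$ is finite dimensional and $S$ is semisimple, has a section which is a homomorphism.
\end{definition}

\begin{proposition}\label{splitting}
Let $\cW$ be a splitting variety and let $B\in\cW$ be finite dimensional. Then every semisimple algebra $S\in\langle B\rangle$ embeds in $B$.
\end{proposition}

\begin{proof}
Let $\cX$ be the class of finite dimensional algebras of $\cW$ in which $S$ does not embed. It suffices to show that $\cX$ is closed. Indeed, $B\in\cX$ would then imply $S\in\langle B\rangle\subseteq\cX$, which is absurd.

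Clearly $\cX$ is closed under subalgebras. If a quotient of $C\in\cW$ contains a copy of $S$, then the preimage of this copy maps onto $S$, and a section embeds $S$ in $C$. So $\cX$ is closed under quotients.

The set $\cX\cap\cA_d$ is constructible, by Chevalley's theorem on images of morphisms. Suppose that a point $C_0$ of its closure does not belong to it. Then $C_0\in\cW$, and so $S$ embeds in $C_0$. Choose a smooth irreducible affine curve $Y$, a point $y_0\in Y$, and a morphism $Y\to\cA_d$ which sends $y_0$ to $C_0$ and $Y\setminus\{y_0\}$ into $\cX$. Expand the structure constants in a local parameter $t$ at $y_0$. We obtain an $F[[t]]$-algebra $\Lambda$, free of rank $d$, which satisfies the identities of $\cW$ and has $\Lambda/t\Lambda=C_0$.

Each $\Lambda/t^n\Lambda$ is a finite dimensional $F$-algebra in $\cW$. Given an embedding of $S$ in $\Lambda/t^n\Lambda$, the preimage of $S$ in $\Lambda/t^{n+1}\Lambda$ maps onto $S$, and a section lifts the embedding. In the limit we obtain a homomorphism $\varphi:S\to\Lambda$ which is injective modulo $t$. In particular some minor $\delta$ of order $\dim S$ of the matrix of $\varphi$ is nonzero.

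Let $R\subseteq F((t))$ be the $F$-algebra generated by the coordinate ring of $Y\setminus\{y_0\}$, the entries of this matrix, and $\delta^{-1}$. It is finitely generated, so there is a homomorphism $R\to F$. This gives a point of $Y\setminus\{y_0\}$ together with an embedding of $S$ in the corresponding algebra, a contradiction.
\end{proof}

We may regard each class of Theorem \ref{embedding} as a variety of finite signature. In the graded case we fix a finite subset of $G$ containing the supports of $A$ and $B$. We consider only algebras supported in this subset, and add the projections on the homogeneous components to the signature. In the Hopf case we add the operators given by a basis of $H$.

\begin{lemma}\label{classical}
In characteristic zero these varieties are splitting.
\end{lemma}

\begin{proof}
We use the following form of the Wedderburn and Levi theorems. In each of these varieties, a finite dimensional algebra $C$ is the direct sum of a solvable ideal $R$ and a semisimple subalgebra $\Sigma$, both invariant under the additional operations.

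For associative and Lie algebras this is classical. For Jordan, alternative and Malcev algebras see \cite{Pe}, \cite{Sc} and \cite{Ku} respectively. For associative algebras with a grading or an $H$-action, the radical is invariant by \cite{Go2} and has an invariant complement by \cite{SVO}. The corresponding results for Lie algebras are in \cite{Go1,Go2}, and the case of an involution is in \cite{Ta}. In the cases with additional operations, the annihilator in $\Sigma$ of an invariant ideal is an invariant complement to it. So $\Sigma$ is semisimple in our sense as well.

Let $C\to S$ be surjective, with $S$ semisimple. Each simple factor of $S$ equals its own square, so by Lemma \ref{operators} the algebra $S$ has no nonzero solvable ideal. Hence $R$ maps to zero and $\Sigma$ maps onto $S$. The kernel of $\Sigma\to S$ is a product of simple factors of $\Sigma$, and the product of the remaining factors maps isomorphically onto $S$.
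\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
If $\Id(B)\subseteq\Id(A)$, then $A\in\langle B\rangle$ by Theorem \ref{criterion}. By Lemma \ref{classical} and Proposition \ref{splitting}, $A$ embeds in $B$. The converse is clear.
\end{proof}

\begin{example}
In characteristic zero, a finite dimensional simple Lie algebra satisfies the identities of $\mathfrak{sl}_n$ if and only if it has a nontrivial representation of dimension at most $n$. For instance, $E_8$ satisfies them exactly when $n\geq248$.
\end{example}

\section{Grassmann envelopes}\label{section envelopes}

From now on $\operatorname{char}F=0$. In this section we prove Theorem \ref{super criterion} and Corollary \ref{Shestakov}.

A \emph{superalgebra} is a $\mathbb Z_2$-graded algebra $D=D_0\oplus D_1$, and $|d|$ denotes the parity of a homogeneous element $d$. Adding the projection on $D_0$ to $\Omega$ gives a signature $\Omega_2$. When speaking of superalgebras, the terms simple, semisimple and full, and the class $\langle B\rangle$, refer to $\Omega_2$. A \emph{graded polynomial} is an $\Omega$-polynomial whose variables have been assigned parities, and it is evaluated on homogeneous elements of these parities. On such evaluations every $\Omega_2$-polynomial agrees with a graded polynomial, since each monomial has a definite parity.

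Let $E$ be the unital Grassmann algebra on countably many generators. We give $D\otimes E$ the total parity and the operations
$$\omega(d_1\otimes\eta_1,\ldots,d_n\otimes\eta_n)=(-1)^{\sum_{i<j}|\eta_i||d_j|}\,\omega(d_1,\ldots,d_n)\otimes\eta_1\cdots\eta_n.$$
The Grassmann envelope $E(D)$ is the even part of $D\otimes E$, considered as an $\Omega$-algebra. The signs are often omitted in this definition. The two versions of $E(D)$ are isomorphic, by the map which multiplies $D_1\otimes E_1$ by $\sqrt{-1}$.

We recall Kemer's $*$-operation. Let $g(x_1,\ldots,x_n)$ be a multilinear graded polynomial. Changing the signs of some of its monomials, we obtain an ordinary polynomial $g^*$ such that, for every superalgebra $D$,
\begin{equation}\label{star}
g^*(d_1\otimes\eta_1,\ldots,d_n\otimes\eta_n)=g(d_1,\ldots,d_n)\otimes\eta_1\cdots\eta_n
\end{equation}
whenever $|d_i|=|\eta_i|=|x_i|$. For each assignment of parities, $g\mapsto g^*$ is a bijection.

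If $g$ vanishes on $B$, then $g^*$ need not be an identity of $E(B)$, because its variables may be evaluated with the wrong parities. The next lemma gives a condition that does suffice.

\begin{lemma}\label{transfer}
Suppose $\Id(E(B))\subseteq\Id(E(A))$. If a graded polynomial $g$ vanishes on the superalgebra $B\otimes E$, then it vanishes on $A$.
\end{lemma}

\begin{proof}
We may assume $g$ is multilinear. Let $b_1,\ldots,b_n\in B$ be homogeneous, of arbitrary parities. There is $v\in B$ such that
$$g^*(b_1\otimes\kappa_1,\ldots,b_n\otimes\kappa_n)=v\otimes\kappa_1\cdots\kappa_n$$
for all $\kappa_i\in E$ with $|\kappa_i|=|b_i|$. Choose monomials $\theta_i,\eta_i\in E$ in pairwise disjoint sets of generators, with $|\eta_i|=|x_i|$ and $|\theta_i|=|b_i|+|x_i|$. Applying \eqref{star} to $D=B\otimes E$, we see that $g^*$ vanishes at the elements $(b_i\otimes\theta_i)\otimes\eta_i$.

By the sign rule, $(b\otimes\theta)\otimes\eta\mapsto b\otimes\theta\eta$ is a homomorphism. So $g^*$ vanishes at the elements $b_i\otimes\theta_i\eta_i$, and hence $v=0$. We conclude that $g^*\in\Id(E(B))\subseteq\Id(E(A))$. Now \eqref{star}, with $D=A$, shows that $g$ vanishes on $A$.
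\end{proof}

In \cite[Section 5]{AK} a polynomial is copied many times, and corresponding variables in the copies are symmetrized or alternated. Only boundedly many of them can then take values of the wrong parity. We use the same device in unlinearized form, by taking all the copies in the same variables.

Assign parities to $X=\{x_1,\ldots,x_m\}$ and fix $\epsilon_1,\ldots,\epsilon_q\in\mathbb Z_2$. Let
$$\Phi=\sum_\alpha p_{\alpha1}\otimes\cdots\otimes p_{\alpha q},$$
where $p_{\alpha j}$ is a graded polynomial in $X$ of parity $\epsilon_j$. Let $P(Y;X,Z)$ be a graded polynomial which is linear in each variable of
$$Y=\{y_{tj}:1\leq t\leq N,\ 1\leq j\leq q\},\qquad|y_{tj}|=\epsilon_j.$$
We define
$$P[\Phi]=\sum_{\alpha_1,\ldots,\alpha_N}P\big|_{y_{tj}=p_{\alpha_tj}}.$$

\begin{proposition}\label{forcing}
Let $B$ be a finite dimensional superalgebra, and suppose $\Phi$ vanishes under all graded evaluations in $B$. If $N>m\dim B$, then $P[\Phi]$ vanishes on $B\otimes E$.
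\end{proposition}

\begin{proof}
Fix a homogeneous basis $\beta$ of $B$ and a graded evaluation in $B\otimes E$. Write it on $X$ as
$$x_i\mapsto\sum_{b\in\beta}b\otimes\theta_{ib},\qquad|\theta_{ib}|=|x_i|+|b|.$$
The coefficient $\theta_{ib}$ is odd precisely when $b$ has the wrong parity for $x_i$. Let $\fa$ be the ideal of $E$ generated by the odd coefficients. There are at most $m\dim B$ of them, and each has square zero. Hence $\fa^N=0$.

Write the value of $p_{\alpha j}$ as $\sum_bb\otimes p_{\alpha j}^{b}$. The coefficient $p_{\alpha j}^b\in E$ has parity $\epsilon_j+|b|$, independently of $\alpha$. Modulo $\fa$, our evaluation of $X$ is a graded evaluation in the scalar extension of $B$ to the commutative algebra $(E/\fa)_0$. Since $F$ is infinite, $\Phi$ vanishes there. That is,
\begin{equation}\label{in a}
\sum_\alpha p_{\alpha1}^{b_1}\cdots p_{\alpha q}^{b_q}\in\fa\qquad\text{for all }b_1,\ldots,b_q\in\beta.
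\end{equation}

Now take a monomial of $P$, substitute $p_{\alpha_tj}$ for $y_{tj}$, and expand the value of each occurrence of a variable in the basis $\beta$. In each term, reorder the Grassmann coefficients so that those of $y_{t1},\ldots,y_{tq}$ stand together, in this order, for every $t$. All the signs that occur depend only on parities, and so not on $\alpha_1,\ldots,\alpha_N$. After summing over these indices, every term contains $N$ factors of the form \eqref{in a}. It therefore lies in $B\otimes\fa^N=0$.
\end{proof}

\begin{theorem}\label{super full}
Let $A$ and $B$ be superalgebras, with $B$ finite dimensional, and let the semisimple superalgebra $S$ be full in $A$. If $\Id(E(B))\subseteq\Id(E(A))$, then $S\in\langle B\rangle$.
\end{theorem}

\begin{proof}
Suppose $S\notin\langle B\rangle$. Let $f_0$ be weakly full, with $f_0(s_1,\ldots,s_q;c)\neq0$. By multilinearity we may assume that the $s_j$ and the entries of $c$ are homogeneous. Choose a homogeneous basis $a$ of $S$. Give the variables of $X$ and $Z$ the parities of the entries of $a$ and $c$, and put $\epsilon_j=|s_j|$.

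The Main Lemma, in the signature $\Omega_2$, gives a tensor $\Phi$ which vanishes on $B$ and has $\Phi(a)=s_1\otimes\cdots\otimes s_q$. Replace its entries by the corresponding graded polynomials, and keep only the component whose $j$th factor has parity $\epsilon_j$ for every $j$. The new $\Phi$ has the same value at $a$, and it vanishes under all graded evaluations in $B$.

Fix $N>m\dim B$. By Lemma \ref{operators}(2) there is a polynomial $w_j(y,u;X)$, linear in $y$ and in $u$, with $w_j(s_j,s_j;a)=s_j$. Composing $w_j$ with itself repeatedly, we obtain a polynomial $Q_j(y_{1j},\ldots,y_{Nj};X)$ which is linear in each $y_{tj}$ and satisfies $Q_j(s_j,\ldots,s_j;a)=s_j$. Let $P(Y;X,Z)$ be the graded polynomial corresponding to $f_0(Q_1,\ldots,Q_q;Z)$.

Since $\Phi(a)=s_1\otimes\cdots\otimes s_q$, the value of $P[\Phi]$ at $(a,c)$ is the value of $P$ at $y_{tj}=s_j$, $X=a$, $Z=c$. This value is $f_0(s_1,\ldots,s_q;c)\neq0$. On the other hand, $P[\Phi]$ vanishes on $B\otimes E$ by Proposition \ref{forcing}, and hence on $A$ by Lemma \ref{transfer}. This is a contradiction.
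\end{proof}

\begin{proof}[Proof of Theorem \ref{super criterion}]
One implication is Theorem \ref{super full} with $S=A$. Conversely, let $A\in\langle B\rangle$ and let $f\in\Id(E(B))$ be multilinear. For each assignment of parities write $f=g^*$. By \eqref{star}, $g$ vanishes on $B$, and so it vanishes on $A$ by \eqref{easy}. Applying \eqref{star} again, for all assignments, we obtain $f\in\Id(E(A))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Shestakov}]
We have $A\in\langle B\rangle$ and $B\in\langle A\rangle$. So $A$ and $B$ have the same dimension $d$, and each lies in the closure of the $GL_d$-orbit of the other. An orbit is open in its closure, so the two orbits coincide.
\end{proof}

\section{$G$-graded algebras}\label{section graded}

In this section all algebras are associative and finite dimensional, and $G$ is an arbitrary group. As in Section \ref{section embeddings}, we let $\Omega$ consist of the product and finitely many projections on $G$-homogeneous components. A superalgebra of this signature is a $G_2$-graded algebra, and the $\Omega$-identities of its Grassmann envelope are the $G$-graded ones.

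\begin{proof}[Proof of Theorem \ref{graded full}]
As $S_1JS_2\cdots JS_q\neq0$, the monomial $y_1z_1y_2\cdots z_{q-1}y_q$ is weakly full. So $A_{ss}$ is full in $A$, and Theorem \ref{super full} gives $A_{ss}\in\langle B\rangle$. By Lemma \ref{classical}, applied to the group $G_2$, and by Proposition \ref{splitting}, $A_{ss}$ embeds in $B$. Its image meets the radical of $B$ trivially, so $A_{ss}$ embeds in $B_{ss}$. If $A$ is $G_2$-simple, an embedding of $A$ in $B$ induces an embedding of $E(A)$ in $E(B)$, which gives the converse.
\end{proof}

When $B$ is simple, the conclusion of the theorem cannot be strengthened.

\begin{corollary}
Let $B$ be $G_2$-simple and let $S$ be a semisimple $G_2$-graded algebra. There is a full algebra $A$ with $A_{ss}\cong S$ and $\Id_G(E(B))\subseteq\Id_G(E(A))$ if and only if $S$ embeds in $B$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{graded full}. Conversely, let $S=S_1\times\cdots\times S_q\subseteq B$ and let $e_j$ be the unit of $S_j$. Put $J=\bigoplus_{i<j}e_iBe_j$ and $A=S\oplus J$. Then $A$ is a graded subalgebra of $B$ with radical $J$. Since $Be_jB=B$ for all $j$, we have $e_1Be_2\cdots Be_q\neq0$. So $A$ is full.
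\end{proof}

We close with an example in which the dimensions give no information.

\begin{example}
Let $G$ be finite and let $A=F^\alpha G$ be a twisted group algebra with homogeneous basis $\{u_g\}$. Let $B=FG\otimes M_n(F)$, where the second factor is trivially graded. Then $B$ covers $A$ in the sense of \cite{AK} for every $n\geq1$. The graded homomorphisms $A\to B$ are the maps $u_g\mapsto g\otimes\rho(u_g)$, where $\rho:A\to M_n(F)$ is a homomorphism, and every nonzero one is injective. By Theorem \ref{embedding}, $A$ satisfies the graded identities of $B$ if and only if it has an irreducible representation of degree at most $n$. For abelian $G$ this is due to David \cite{Da}.
\end{example}

\end{document}
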